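\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{CLB}{Condition (LB)}
\newtheorem*{CRM}{Condition (RM)}
\newtheorem*{CSC}{Condition (SC)}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}
\title[Polyharmonic Green's function]
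{Uniform pointwise estimates for the polyharmonic Green's function outside finitely many convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bound $|G(x,y)|\le C|x-y|^{4-n}$ for the Dirichlet Green's function of $\Delta^2$ holds in arbitrary domains for $5\le n\le7$. For $n\ge9$ it is known to hold with no uniform constant, even among balls with finitely many balls removed.
We prove that in every dimension $n\ge5$ it holds in any convex domain from which $N$ closed convex sets have been removed, with a constant depending only on $n$ and $N$.
We also show that Wiener's condition implies nontangential continuity at a boundary point where the domain is radially monotone or its complement has small capacity density.
For Lipschitz domains bounded by graphs of differences of convex functions, we solve the $L^p$ Dirichlet problem in the sharp range $2-\eps<p<4+\eps$.
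The results extend to $(-\Delta)^m$ for $2m<n\le2m+4$, and the one on small capacity density to all $n>2m$.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with the Green's function $G(x,y)$ of the Dirichlet problem for
\[
L=(-\Delta)^m,\qquad m\ge2,
\]
in an open set $\Omega\subset\R^n$, bounded or not, where $n>2m$. The main case is the biharmonic operator in high dimensions.

For the Laplacian, the maximum principle bounds the Green's function by the fundamental solution. There is no such principle for $m\ge2$. Nevertheless, Maz'ya \cite{M79,M99} proved that
\begin{equation}\label{G}
|G(x,y)|\le C|x-y|^{2m-n},
\end{equation}
with $C$ independent of $\Omega$, if $m=2$ and $n\le7$, or if $m\ge3$ and $n\le2m+2$. In the same dimensions he established the Wiener test \cite{M02}. His proofs rest on the positivity of $L$ with the weight $|x|^{2m-n}$, which fails in all other dimensions, and he asked what happens there; see \cite[Problems 32 and 33]{M18}.

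Recently Li \cite{Li} showed that both the uniform bound \eqref{G} and the sufficiency of Wiener's condition fail if $m=2$ and $n\ge9$, or if $m\ge3$ and $n\ge2m+3$. The counterexamples to \eqref{G} are balls from which finitely many closed balls have been removed. In these dimensions the problem is therefore to find what the constant must depend on. The bound holds in a smooth bounded domain with a constant depending on the domain; see \cite{GGS}. Mayboroda and Maz'ya \cite{MM} proved that solutions of the biharmonic problem have bounded second derivatives in convex domains. The behavior at the vertex of a cone is governed by the operator pencils studied in \cite{KMR}. We know of no earlier bound in these dimensions that is uniform over domains with degenerating reentrant singularities.

A related question concerns the Dirichlet problem with $L^p$ data in a Lipschitz domain. It is solvable for $p$ near $2$ by Dahlberg, Kenig and Verchota \cite{DKV} and Verchota \cite{V}. It can fail for any given $p>2m/(m-1)$ by Pipher and Verchota \cite{PV92,PV95}. Shen \cite{S1} reached this exponent in Maz'ya's dimensions. For $m=2$ and $n\ge8$ he obtained all $p\ge2$ in convex domains, but in general Lipschitz domains only a range whose upper endpoint tends to $2$ as $n\to\infty$; see \cite{S2}.

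Our purpose is to prove positive results beyond Maz'ya's dimensions, under the assumption
\begin{equation}\label{H}\tag{H}
m=2\qquad\text{or}\qquad n\le2m+4 .
\end{equation}
We show that \eqref{G} holds in every convex domain with $N$ closed convex sets removed, and that $C$ depends only on $m$, $n$ and $N$. The removed sets may touch or overlap, and they may have any size, shape and dimension. By Li's examples the dependence on $N$ cannot be dropped. We also give two geometric conditions under which Wiener's condition remains sufficient, and we reach the exponent $2m/(m-1)$ when the boundary is locally the graph of a difference of convex functions.

The main point is that weighted positivity can be restored by adding to the test function a one-sided average of its dilates. The new test function is admissible whenever $\Omega$ or its complement is star-shaped.

Section~\ref{pre} fixes the notation, Section~\ref{main} states the theorems, and Section~\ref{app} gives applications. The proofs occupy Section~\ref{proofs}, and a lemma on nontangential boundary values is left to the Appendix.

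We close with some comments on scope and on borrowed ideas. We do not settle the $L^p$ problem in general Lipschitz domains, nor the validity of \eqref{G} for $m=2$ in arbitrary domains of $\R^8$. The weight, the logarithmic variables and the capacitary iteration are Maz'ya's. Multipliers containing the radial derivative were used for convex domains in \cite{S2,MM}. Correcting the argument of a symbol by a one-sided multiplier is familiar from Popov's stability criterion \cite{Po}. The passage from local boundedness to \eqref{G} is the duality argument used for second order systems in \cite{HK,KK}.

\section{Notations and Definitions}\label{pre}

All functions are real, and $d=n-2m>0$. Constants $c,C>0$ depend only on $m$ and $n$ unless stated otherwise. We write $B_r=B_r(0)$ and
\[
a(u,v)=\int\nabla^mu\cdot\nabla^mv,\qquad \cA(u,B)=\frac1{|B|}\int_Bu^2 .
\]

Let $\cH(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla^mu\|_{L^2}$. Its elements are extended by zero to $\R^n$. They satisfy Hardy's inequality
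\begin{equation}\label{Hardy}
\bigl\||x-z|^{k-m}\nabla^ku\bigr\|_{L^2}\le C\|\nabla^mu\|_{L^2},\qquad0\le k\le m,\quad z\in\R^n.
\end{equation}
In particular, multiplication by a dilate of a fixed cut-off function is bounded on $\cH(\R^n)$, uniformly in the dilation. If $\chi$ or $1-\chi$ belongs to $C_c^\infty(\R^n)$ and $\Omega\cap\supp\chi\subset\Omega'$, then multiplication by $\chi$ maps $\cH(\Omega)$ into $\cH(\Omega')$.

\begin{definition}
Let $B$ be a ball. A function $u\in L^2(B)$ is a \emph{local solution} for $\Omega$ in $B$ if $\eta u\in\cH(\Omega)$ for all $\eta\in C_c^\infty(B)$ and $Lu=0$ in $\Omega\cap B$.
\end{definition}

Local solutions in $B_1$ satisfy the usual Caccioppoli inequality
\begin{equation}\label{Cacc}
\|u\|_{H^m(B_r)}\le C(m,n,r)\|u\|_{L^2(B_1)},\qquad r<1 .
\end{equation}

\begin{definition}
For a compact set $K$, let $\capa K$ be the infimum of $a(\chi,\chi)$ over all $\chi\in C_c^\infty(\R^n)$ equal to $1$ near $K$. The \emph{capacity density} of the complement of $\Omega$ at a point $z$ is
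\[
\gamma(s)=s^{-d}\capa\bigl(\overline{B_s(z)}\setminus\Omega\bigr),\qquad s>0 .
\]
It is bounded by $\capa\overline{B_1}$.
\end{definition}

\begin{definition}
Let $\Gamma=c_{m,n}|x|^{-d}$ be the fundamental solution of $L$. For $y\in\Omega$, choose $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $y$. The \emph{Green's function} is $G(\cdot,y)=\zeta\Gamma(\cdot-y)-h$, where $h\in\cH(\Omega)$ is determined by $LG(\cdot,y)=\delta_y$ in $\Omega$.
\end{definition}

As is well known, $G$ is symmetric, and for $f\in C_c^\infty(\Omega)$ the function $\int G(\cdot,y)f(y)\,dy$ is the solution of $Lu=f$ in $\cH(\Omega)$. Also, $G(x,\cdot)$ is a local solution in every ball whose closure does not contain $x$.

\begin{definition}
A bounded Lipschitz domain is a \emph{DC domain} if near each boundary point it coincides, after a rotation, with $\{x_n>f(x')-g(x')\}$, where $f$ and $g$ are convex Lipschitz functions on $\R^{n-1}$.
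\end{definition}

\section{Main results}\label{main}

The bound \eqref{G} will be deduced from the following property.

\begin{CLB}
There are $R_0\in(0,\infty]$ and $N_0>0$ such that
\[
|u(x)|^2\le N_0\,\cA(u,B_R(x))
\]
whenever $x\in\Omega$, $0<R<R_0$, and $u$ is a local solution in $B_R(x)$.
\end{CLB}

\begin{theorem}\label{thm1}
Assume \eqref{H}. Let $\Omega=D\setminus(K_1\cup\dots\cup K_N)$, where $D$ is open and convex, possibly $D=\R^n$, and $K_1,\dots,K_N$ are closed and convex. Then \textup{(LB)} holds with $R_0=\infty$ and $N_0=N_0(m,n,N)$, and
\[
|G(x,y)|\le C(m,n,N)\,|x-y|^{2m-n}\qquad\text{for all }x,y\in\Omega,\ x\ne y .
\]
\end{theorem}

The proof is based on a local theorem. Its hypotheses concern a point $z\in\R^n$ and a range of radii $(\rho,R)$, where $0\le\rho<R<\infty$.

\begin{CRM}
The functions $r\mapsto\mathbf 1_\Omega(z+r\omega)$, $\omega\in S^{n-1}$, are either all nondecreasing on $(\rho,R)$, or all nonincreasing on $(\rho,R)$. We refer to these cases as (RM$_+$) and (RM$_-$), respectively.
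\end{CRM}

Thus (RM$_+$) holds if the complement of $\Omega$ is star-shaped with respect to $z$, and (RM$_-$) holds if $\Omega\cup\{z\}$ is. A cone with vertex $z$ satisfies both. No regularity of $\partial\Omega$ is required.

\begin{CSC}
We have $\gamma(s)\le\eps_0$ for $\rho<s<R$, where $\eps_0=\eps_0(m,n)\in(0,1)$ is a small constant fixed in \S\ref{ss:local}.
\end{CSC}

\begin{theorem}\label{thm2}
Let $\Omega$ be open. Assume either \eqref{H} and \textup{(RM)}, or \textup{(SC)} alone. Then every local solution $u$ in $B_R(z)$ satisfies
\begin{equation}\label{mean}
\cA(u,B_r(z))\le C_1\,\cA(u,B_R(z)),\qquad\rho\le r\le R,\quad r>0,
\end{equation}
with $C_1=C_1(m,n)\ge1$. If $\rho=0$, then moreover
\begin{equation}\label{Wiener}
\cA(u,B_r(z))\le C\exp\Bigl(-c\int_r^R\gamma(s)\,\frac{ds}s\Bigr)\cA(u,B_R(z)),\qquad0<r\le R .
\end{equation}
\end{theorem}

In DC domains, solutions decay at the boundary at a power rate.

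\begin{theorem}\label{thm3}
Assume \eqref{H} and let $\Omega$ be a DC domain. There are $\alpha\in(0,1)$, $R_0>0$ and $C$, depending on $m$, $n$ and $\Omega$, such that
\begin{equation}\label{Holder}
\cA(u,B_r(z))\le C(r/R)^{2\alpha}\cA(u,B_R(z))
\end{equation}
whenever $z\in\partial\Omega$, $0<r\le R<R_0$, and $u$ is a local solution in $B_R(z)$. Moreover, \textup{(LB)} and \eqref{G} hold with constants depending on $\Omega$.
\end{theorem}

\section{Applications of Main Results}\label{app}

\subsection{Polyhedra}
A family of $k$ hyperplanes divides $\R^n$ into at most $3^k$ relatively open convex cells of various dimensions. If an open set is a union of such cells, then its complement is the union of the closures of the other cells. Hence Theorem~\ref{thm1} and H\"older's inequality give the following. The polyhedra need not be Lipschitz and may have cracks.

\begin{corollary}
Assume \eqref{H}, and let $\Omega$ be an open union of cells determined by $k$ hyperplanes. Then \eqref{G} holds with $C=C(m,n,k)$. If $|\Omega|<\infty$ and $q>n/(2m)$, then for $f\in C_c^\infty(\Omega)$ the solution $u\in\cH(\Omega)$ of $Lu=f$ satisfies
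\[
\|u\|_{L^\infty}\le C(m,n,k,q)\,|\Omega|^{2m/n-1/q}\|f\|_{L^q}.
\]
\end{corollary}

\subsection{Wiener's condition}
The next corollary follows from \eqref{Wiener} and the interior estimate for polyharmonic functions.

\begin{corollary}\label{corW}
Let $z\in\partial\Omega$, and assume the hypotheses of Theorem~\ref{thm2} with $\rho=0$ and some $R>0$. Suppose that $\int_0^R\gamma(s)\,ds/s=\infty$. If $u\in\cH(\Omega)$ and $Lu\in C_c^\infty(\Omega)$, then $\cA(u,B_r(z))\to0$ as $r\to0$. Moreover, $u(x)\to0$ as $x\to z$ in each set $\{x\in\Omega:\dist(x,\partial\Omega)\ge\beta|x-z|\}$ with $\beta>0$.
\end{corollary}

By \cite{Li}, this conclusion can fail if only the divergence of the integral is assumed. The corollary applies, for all $m$ and $n>2m$, whenever $\gamma(s)\to0$ as $s\to0$. This is the case at the tip of any inner cusp tangent to a line, since a segment has capacity zero. Maz'ya \cite[Theorem 3]{M02} obtained such a statement for a class of inner cusps when $m=2$ and $n\ge8$.

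\subsection{The $L^p$ Dirichlet problem}
Let $\Omega$ be a bounded Lipschitz domain with connected boundary, and let $(\cdot)^*$ denote the nontangential maximal function. The data of the problem $(D)_p$ are the elements of the $L^p(\partial\Omega)$ closure of the arrays $(\partial^\beta F|_{\partial\Omega})_{|\beta|\le m-1}$ with $F\in C_c^\infty(\R^n)$. One asks for a solution of $Lu=0$ which attains the data nontangentially, with $\|(\nabla^{m-1}u)^*\|_{L^p(\partial\Omega)}$ bounded by a constant times their norm.

\begin{corollary}\label{corLp}
Assume \eqref{H} and let $\Omega$ be a DC domain with connected boundary. There is $\eps>0$, depending on $\Omega$, such that $(D)_p$ is uniquely solvable for
\[
2-\eps<p<\frac{2m}{m-1}+\eps .
\]
In particular, the range for $\Delta^2$ is $2-\eps<p<4+\eps$ in every dimension $n\ge5$.
\end{corollary}

\begin{proof}
For $p$ near $2$, see \cite{DKV,V}. For larger $p$ we use the following theorem of Shen \cite{S1}. Let $0<\lambda<n$. Suppose that for all $z\in\partial\Omega$, all small $R$, and all $r<R$, we have
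\begin{equation}\label{Shen}
\int_{\Omega\cap B_r(z)}|\nabla^{m-1}v|^2\le C\Bigl(\frac rR\Bigr)^\lambda\int_{\Omega\cap B_R(z)}|\nabla^{m-1}v|^2
\end{equation}
for every $v$ such that
\begin{equation}\label{class}
\begin{gathered}
Lv=0\ \text{ in }\Omega,\qquad(\nabla^{m-1}v)^*\in L^2(\partial\Omega),\\
\partial^\beta v=0\ \text{ on }\partial\Omega\cap B_R(z)\ \text{ for }|\beta|\le m-1 .
\end{gathered}
\end{equation}
Then $(D)_p$ is uniquely solvable for $2<p<2+4/(n-\lambda)$.

By Lemma~\ref{lemA}, a function satisfying \eqref{class} is a local solution in $B_R(z)$. We may assume $r\le R/4$. Apply \eqref{Cacc} in $B_{2r}(z)$ and then \eqref{Holder}. Finally apply Poincar\'e's inequality in $B_{R/2}(z)$, on a fixed portion of which $v$ vanishes. This gives
\begin{align*}
\int_{B_r(z)}|\nabla^{m-1}v|^2&\le Cr^{d+2}\Bigl(\frac rR\Bigr)^{2\alpha}\cA(v,B_{R/2}(z))\\
&\le C\Bigl(\frac rR\Bigr)^{d+2+2\alpha}\int_{B_{R/2}(z)}|\nabla^{m-1}v|^2 .
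\end{align*}
So \eqref{Shen} holds with $\lambda=d+2+2\alpha$, and
\[
2+\frac4{n-\lambda}=2+\frac2{m-1-\alpha}>\frac{2m}{m-1}.\qedhere
\]
\end{proof}

\begin{remark}
The exponent $2m/(m-1)$ is sharp within this class. The counterexamples of \cite{PV92,PV95} come from the exterior of a thin circular cone in $\R^{2m+1}$, with further variables added. This is the region above the graph of a concave function.
\end{remark}

\section{Proofs of Main Theorems}\label{proofs}

\subsection{Weighted inequalities}
We identify $\R^n\setminus\{0\}$ with the cylinder $\cC=\R\times S^{n-1}$ by $x=e^t\omega$, so that $|x|^{-n}dx=dt\,d\omega$. On spherical harmonics of degree $l$, the operator $\cP=|x|^{2m}L$ acts as $P_l(\partial_t)$, where
\[
P_l(\lambda)=\prod_{j=0}^{m-1}(l+2j-\lambda)(l+d+2j+\lambda).
\]
Define
\[
T_+v(x)=v(x)+n\int_0^1\tau\,v(\tau x)\,d\tau,\qquad
T_-v(x)=v(x)-n\int_1^\infty\tau^{-n-3}v(\tau x)\,d\tau .
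\]
These are convolutions in $t$ with finite measures. Their symbols are
\[
M_+(\lambda)=\frac{n+2+\lambda}{2+\lambda},\qquad M_-(\lambda)=\frac{2-\lambda}{n+2-\lambda}.
\]

\begin{lemma}\label{lemS}
Let $l\ge0$ be an integer, $y\in\R$, and $S=l^2+y^2$. Then
\begin{equation}\label{sym0}
cS(1+S)^{m-1}\le\re P_l(iy)+C(1+S)^{-m-n}|P_l(iy)|^2 .
\end{equation}
If \eqref{H} holds, then also
\begin{equation}\label{sym1}
cS(1+S)^{m-1}\le\re\bigl(P_l(iy)\overline{M_\pm(iy)}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The product formula shows that
\begin{equation}\label{modulus}
|P_l(iy)|\ge S^m\quad(l\ge1),\qquad|P_0(iy)|\ge|y|(1+y^2)^{m-1/2}.
\end{equation}
For large $S$ we have $P_l(iy)=S^m+O(S^{m-1/2})$. For bounded $S$ we have $|P_l(iy)|^2\ge S$ and $\re P_l(iy)\ge-CS$. When $l=0$, the last inequality holds because $P_0$ has real coefficients and $P_0(0)=0$. This proves \eqref{sym0}.

For \eqref{sym1} we may assume $y>0$. For $s\ge0$ put
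\[
\theta(s)=\arg(s+iy),\qquad\psi(s)=\theta(s)-\theta(s+n)\in(0,\pi/2).
\]
Since $\theta'(s)=-y/(s^2+y^2)$, the function $\theta$ is decreasing and convex. Hence $\psi$ is decreasing. Also
\begin{equation}\label{cos}
\cos\psi(s)=\frac{s(s+n)+y^2}{|s+iy|\,|s+n+iy|}\ge\frac{|s+iy|}{|s+n+iy|}.
\end{equation}
Both numbers $M_\pm(iy)$ have argument $-\psi(2)$ and modulus at least $2/(n+2)$. The argument of $P_l(iy)$ is $-\Theta_l$, where
\[
\Theta_l=\sum_{j=0}^{m-1}\bigl(\theta(l+2j)-\theta(l+2j+d)\bigr)\ge0 .
\]
We claim that $\Theta_l\le\psi(l)+\psi(l+2)$. For $m=2$ this follows from $d\le n$. For $d\le4$ we replace $d$ by $4$, after which the sum telescopes:
\[
\Theta_l\le\theta(l)+\theta(l+2)-\theta(l+2m)-\theta(l+2+2m).
\]
The claim now follows from $2m\le n$. Consequently
\[
-\psi(2)\le\Theta_l-\psi(2)\le\psi(l).
\]
By \eqref{cos}, the cosine of $\Theta_l-\psi(2)$ is at least $\cos\psi(1)\ge1/(n+1)$ if $l\ge1$, and at least $\cos\psi(0)\ge y/|n+iy|$ if $l=0$. Together with \eqref{modulus}, this gives \eqref{sym1}.
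\end{proof}

For a measurable set $X$ put
\[
\cE(v;X)=\sum_{k=1}^m\int_X|\nabla^kv|^2|x|^{2k-n}\,dx,\qquad\cE(v)=\cE(v;\R^n).
\]

\begin{lemma}\label{lemP}
Let $v\in H^m(\R^n)$ have compact support, and let $Lv=0$ near the origin. Then $\cE(v)<\infty$ and
\begin{equation}\label{pos0}
c\,\cE(v)\le\ip{Lv,|x|^{-d}v}+C\|\cP v\|_{H^{-m-n}(\cC)}^2 .
\end{equation}
If \eqref{H} holds, then also
\begin{equation}\label{pos1}
c\,\cE(v)\le\ip{Lv,|x|^{-d}T_\pm v}.
\end{equation}
\end{lemma}

\begin{proof}
Since $v$ is smooth near $0$, we have $\cE(v)<\infty$ and $T_\pm v\in H^m_{loc}(\R^n\setminus\{0\})$. The distribution $Lv\in H^{-m}$ has compact support in $\R^n\setminus\{0\}$, so the pairings are defined. The mollifications of $v$ satisfy the same hypotheses, and they converge to $v$ in $H^m$ and smoothly near $0$. We may thus assume that $v\in C_c^\infty(\R^n)$.

Let $T$ be $T_+$, $T_-$ or the identity, let $M$ be its symbol, and put
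\[
Q(w)=\int_\cC\cP w\,Tw\,dt\,d\omega .
\]
Then $Q(v)=\ip{Lv,|x|^{-d}Tv}$. For $0<\delta<1/2$, the function $v^\delta=|x|^\delta v$ decays exponentially on $\cC$ together with its derivatives. Let $\hat v^\delta_l$ be the Fourier transform in $t$ of its component of degree $l$. By Plancherel's theorem,
\[
Q(v^\delta)=\frac1{2\pi}\sum_l\int_\R\re\bigl(P_l(iy)\overline{M(iy)}\bigr)\|\hat v_l^\delta(y)\|_{L^2(S^{n-1})}^2\,dy .
\]
For $k\ge1$, the entries of $|x|^k\nabla^kv^\delta$ are combinations, with bounded coefficients, of derivatives on $\cC$ of orders $1,\dots,k$. Hence
\[
\cE(v^\delta)\le C\sum_l\int_\R S(1+S)^{m-1}\|\hat v_l^\delta(y)\|_{L^2(S^{n-1})}^2\,dy .
\]
By Lemma~\ref{lemS}, \eqref{pos0} and \eqref{pos1} hold for $v^\delta$, with $Q(v^\delta)$ in place of the pairings.

For $t\le0$ we have, uniformly in $\delta$,
\[
\cP v^\delta=e^{\delta t}\bigl(P_0(\delta)v(0)+O(e^t)\bigr),\qquad
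Tv^\delta=e^{\delta t}\bigl(M(\delta)v(0)+O(e^t)\bigr).
\]
Recall that $P_0(0)=0$ and that $\int_{-\infty}^0e^{2\delta t}dt=1/(2\delta)$. By dominated convergence, $\cP v^\delta\to\cP v$ in $L^2(\cC)$ as $\delta\to0$, and
\[
\lim_{\delta\to0}Q(v^\delta)=Q(v)+\tfrac12|S^{n-1}|\,P_0'(0)M(0)\,v(0)^2\le Q(v),
\]
because $P_0'(0)<0<M(0)$. Fatou's lemma, applied to $\cE(v^\delta)$, finishes the proof.
\end{proof}

\begin{lemma}\label{lemM}
Let $w_r=(r^2+|x|^2)^{-d/2}$ with $r>0$. Every compactly supported $v\in H^m(\R^n)$ satisfies
\[
c\,\cA(v,B_r)\le a(v,w_rv)+C\,\cE(v).
\]
\end{lemma}

\begin{proof}
Expand $\nabla^m(w_rv)$ and $\nabla^m(v^2)$ by the Leibniz rule. In the difference
\[
a(v,w_rv)-\tfrac12\int\nabla^m(v^2)\cdot\nabla^mw_r
\]
the terms with an undifferentiated factor $v$ cancel. Each remaining integrand is bounded by $C|\nabla^jv||\nabla^kv||\nabla^{2m-j-k}w_r|$ with $1\le j,k\le m$. Since $|\nabla^{2m-j-k}w_r|\le C|x|^{j+k-n}$, we obtain
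\[
\tfrac12\int v^2Lw_r\le a(v,w_rv)+C\,\cE(v).
\]
It remains to use the classical identity $Lw_r=c\,r^{2m}(r^2+|x|^2)^{-(n+2m)/2}$, in which $c=\prod_{j=-m}^{m-1}(n+2j)>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}\label{ss:local}
We may take $z=0$ and $R=1$. Set
\[
\Lambda=\|u\|_{L^2(B_1)},\qquad\Phi(u,s)=\sup_{0<r\le s}\cA(u,B_r)+\cE(u;B_s).
\]
Fix $\eta\in C_c^\infty(B_{3/4})$ with $\eta=1$ on $B_{5/8}$. Put $U=\eta u$ and $Y=\{5/8<|x|<3/4\}$, and define
\[
\ip{F,\varphi}=a(\eta u,\varphi)-a(u,\eta\varphi).
\]
The two integrands cancel outside $Y$. By the equation and \eqref{Cacc}, we have $\|U\|_{H^m}\le C\Lambda$ and
\begin{equation}\label{F}
a(U,\varphi)=\ip{F,\varphi}\ \text{ for }\varphi\in\cH(\Omega),\qquad
|\ip{F,\varphi}|\le C\Lambda\|\varphi\|_{H^m(Y)}\ \text{ for all }\varphi .
\end{equation}

\emph{Step 1.} Suppose that $\rho=0$ and that some ball about $0$ lies either in $\Omega$ or in its complement. We show that
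\begin{equation}\label{step1}
\Phi(u,1/2)\le C\Lambda^2 .
\end{equation}
Here $LU=0$ near $0$, so Lemma~\ref{lemP} applies to $U$. By \eqref{F}, we have $a(U,w_rU)\le C\Lambda^2$ for all $r$. In view of Lemma~\ref{lemM}, it is therefore enough to prove that $\cE(U)\le C\Lambda^2$. Choose $\chi\in C_c^\infty(B_1\setminus\{0\})$ equal to $1$ near $\overline Y\cup\supp LU$.

Assume first \eqref{H} and (RM$_\pm$). Let $0<\tau\le1$ in the case $+$, and $\tau\ge1$ in the case $-$. If $0<|x|<1$ and $\tau x\in\Omega\cap B_1$, then $x\in\Omega$. Since $U\in\cH(\Omega\cap B_1)$, it follows that $\chi\,U(\tau\,\cdot)\in\cH(\Omega)$. Integration in $\tau$ gives $\chi|x|^{-d}T_\pm U\in\cH(\Omega)$. By \eqref{pos1} and \eqref{F},
\[
c\,\cE(U)\le\ip{F,|x|^{-d}T_\pm U}\le C\Lambda\|T_\pm U\|_{H^m(Y)}.
\]
For every $\tau>0$ we have
\[
\|U(\tau\,\cdot)\|_{H^m(Y)}\le C(1+|\log\tau|)\,\cE(U)^{1/2}.
\]
For the derivatives this is a change of variables. For the function itself, integrate $\partial_tU$ from $t=0$, where $U$ vanishes. Thus $\|T_\pm U\|_{H^m(Y)}\le C\cE(U)^{1/2}$, and so $\cE(U)\le C\Lambda^2$.

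Assume now (SC). By \eqref{F}, the first term on the right of \eqref{pos0} is at most $C\Lambda^2$. To estimate the second, let
\[
s_j=\tfrac9{10}2^{-j},\qquad Y_j=\{s_j/4<|x|<s_j\},\qquad j\ge0 .
\]
Take $\zeta_j=\zeta_0(2^j\cdot)\in C_c^\infty(Y_j)$ with $\sum\zeta_j=1$ on $B_{4/5}\setminus\{0\}$. Take $\chi_j\in C_c^\infty(\R^n)$ equal to $1$ near $\overline{B_{s_j}}\setminus\Omega$, with $a(\chi_j,\chi_j)\le2\eps_0s_j^d$.

Given $\varphi\in C_c^\infty(\cC)$, let $\varphi_j=|x|^{-d}\zeta_j\varphi$, and let $b_j$ be the $H^{m+n}$ norm of $\varphi$ on $Y_j$, regarded as a subset of $\cC$. By Sobolev's embedding, $|\nabla^k\varphi_j|\le Cs_j^{-d-k}b_j$ for $k\le m$. By \eqref{Hardy}, it follows that
\[
\|\nabla^m(\chi_j\varphi_j)\|_{L^2}\le C\eps_0^{1/2}s_j^{-d/2}b_j .
\]
Since $(1-\chi_j)\varphi_j\in C_c^\infty(\Omega)$, we have
\[
\ip{LU,\varphi_j}=a(U,\chi_j\varphi_j)+\ip{F,(1-\chi_j)\varphi_j}.
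\]
The first term is bounded by $C\eps_0^{1/2}\cE(U;Y_j)^{1/2}b_j$. The second vanishes for $j\ge1$ and is bounded by $C\Lambda b_0$ for $j=0$. The sum of the left sides is the pairing of $\cP U$ with $\varphi$ on $\cC$. Hence, by the Cauchy--Schwarz inequality,
\[
\|\cP U\|_{H^{-m-n}(\cC)}^2\le C\eps_0\,\cE(U)+C\Lambda^2 .
\]
We fix $\eps_0$ so small that the first term can be absorbed in \eqref{pos0}. This proves \eqref{step1}.

\emph{Step 2.} Now let $0<\rho\le1/16$, and drop the extra assumption of Step 1. We show that
\begin{equation}\label{step2}
\sup_{\rho\le r\le1/4}\cA(u,B_r)+\cE(u;B_{1/4}\setminus B_{4\rho})\le C\Lambda^2 .
\end{equation}
Put $\Omega_1=\Omega\cap B_1$. Let $\Omega'=\Omega_1\setminus\overline{B_{2\rho}}$ in the case (RM$_+$), and let $\Omega'=\Omega_1\cup B_{2\rho}$ in the cases (RM$_-$) and (SC). Then $\Omega'$ satisfies the same condition as $\Omega$, but on the whole range $(0,1)$.

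Let $v\in\cH(\Omega')$ solve $a(v,\varphi)=\ip{F,\varphi}$ for all $\varphi\in\cH(\Omega')$. By \eqref{Hardy} and \eqref{F}, we have $\|v\|_{L^2(B_1)}\le C\Lambda$. Also, $v$ is a local solution for $\Omega'$ in $B_{1/2}$. So Step 1, rescaled, gives $\Phi(v,1/4)\le C\Lambda^2$. In particular,
\begin{equation}\label{vsmall}
\sum_{k=0}^m\rho^{k-m}\|\nabla^kv\|_{L^2(B_{4\rho})}\le C\rho^{d/2}\Lambda .
\end{equation}
Let $\zeta\in C_c^\infty(B_{4\rho})$ be a standard cut-off function equal to $1$ on $B_{3\rho}$. The sets $\Omega_1$ and $\Omega'$ agree on $\supp(1-\zeta)$. Hence $e=U-(1-\zeta)v$ belongs to $\cH(\Omega_1)$, and $(1-\zeta)e$ belongs to $\cH(\Omega')$. Therefore
\[
a(U,e)=\ip{F,e}=\ip{F,(1-\zeta)e}=a(v,(1-\zeta)e),
\]
which means that $a(e,e)=a(\zeta v,e)-a(v,\zeta e)$. By \eqref{vsmall}, we get $\|\nabla^me\|_{L^2}\le C\rho^{d/2}\Lambda$. Then \eqref{Hardy} shows that \eqref{step2} holds with $e$ in place of $u$. Since $u=e+(1-\zeta)v$ in $B_{1/4}$, we obtain \eqref{step2}.

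If $\rho=0$, we may use \eqref{step2} with every small positive $\rho$. After rescaling, this gives
\begin{equation}\label{Phi}
\Phi(u,s/4)\le C\,\cA(u,B_s),\qquad0<s\le1 .
\end{equation}
Since \eqref{mean} is trivial for $r\ge1/16$, it is now proved in all cases.

\emph{Step 3.} Let $\rho=0$ and write $\Phi(s)=\Phi(u,s)$. This function is finite, continuous and nondecreasing on $(0,1/4]$. Fix $s\le1/4$, let $\bar u$ be the mean of $u$ over $B_s$, and let $\zeta\in C_c^\infty(B_s)$ be a standard cut-off function equal to $1$ near $\overline{B_{s/2}}$. Then $\zeta(\bar u-u)$ is a limit in $\cH(\R^n)$ of test functions equal to $\bar u$ near $\overline{B_{s/2}}\setminus\Omega$. Its energy is thus at least $\bar u^2\capa(\overline{B_{s/2}}\setminus\Omega)$. By Poincar\'e's inequality and the boundedness of $\gamma$,
\[
\gamma(s/2)\,\cA(u,B_s)\le C\sum_{k=1}^ms^{2k-n}\int_{B_s}|\nabla^ku|^2\le C\int_{(0,s]}(\sigma/s)^d\,d\Phi(\sigma).
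\]
The last integral is also at least $4^{-d}(\Phi(s)-\Phi(s/4))$. With \eqref{Phi}, we conclude that
\[
\gamma(s/2)\,\Phi(s)\le C\int_{(0,s]}(\sigma/s)^d\,d\Phi(\sigma).
\]
To prove \eqref{Wiener} we may assume that $r<1/4$ and $\Phi(r)>0$. For $r\le s\le1/4$, the last inequality gives
\[
\gamma(s/2)\le C(r/s)^d+C\int_r^s(\sigma/s)^d\,d\log\Phi(\sigma).
\]
Integrate over $(r,1/4)$ with respect to $ds/s$. Since $\gamma$ is bounded, we get
\[
\int_r^1\gamma(s)\,\frac{ds}s\le C+C\log\frac{\Phi(1/4)}{\Phi(r)}.
\]
This and \eqref{Phi} yield \eqref{Wiener}.\qed

\subsection{Proof of Theorem~\ref{thm1}}
We begin with the duality argument.

\begin{lemma}\label{lemG}
If \textup{(LB)} holds, then $|G(x,y)|\le CN_0\min(|x-y|,R_0)^{-d}$.
\end{lemma}

\begin{proof}
Let $R=\frac12\min(|x-y|,R_0)$ and $f\in C_c^\infty(\Omega\cap B_R(y))$. Let $u\in\cH(\Omega)$ solve $Lu=f$. Two applications of \eqref{Hardy} give $\|u\|_{L^2(B_R(x))}\le CR^{2m}\|f\|_{L^2}$. Since $u$ is a local solution in $B_R(x)$,
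\[
\Bigl|\int G(x,\cdot)f\Bigr|^2=|u(x)|^2\le CN_0R^{4m-n}\|f\|_{L^2}^2 .
\]
By duality, $\cA(G(x,\cdot),B_R(y))\le CN_0R^{-2d}$. Now apply (LB) to $G(x,\cdot)$ in $B_R(y)$.
\end{proof}

We call a function $f$ \emph{$\eps$-homogeneous} if $|f(\tau x)-\tau f(x)|\le\eps$ for $|x|\le2$ and $0\le\tau\le1$. We write $f_s(x)=f(sx)/s$.

\begin{lemma}\label{lemC}
Let $f$ be convex and $\ell$-Lipschitz on $\R^k$, with $f(0)=0$. Let $\kappa,\eps\in(0,1)$ and $R>0$. Then $f_{\kappa^jR}$ is $\eps$-homogeneous for all but at most $C(k,\ell,\kappa,\eps)$ integers $j$.
\end{lemma}

\begin{proof}
The functions $f_s$ are $\ell$-Lipschitz, bounded by $2\ell$ on $\overline{B_2}$, and nondecreasing in $s$. Moreover,
\[
\tau f_s(x)-f_s(\tau x)=\tau(f_s-f_{\tau s})(x).
\]
Choose an integer $J\ge1$ with $4\ell\kappa^J\le\eps$, and put $g_j=f_{\kappa^jR}-f_{\kappa^{j+J}R}\ge0$. If $f_{\kappa^jR}$ is not $\eps$-homogeneous, then $g_j>\eps$ at some point of $\overline{B_2}$. As $g_j$ is $2\ell$-Lipschitz, this forces $\int_{B_2}g_j\ge c(k,\ell,\eps)$. On the other hand, $\sum_jg_j\le4\ell J$ on $B_2$.
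\end{proof}

By \eqref{Wiener}, we can fix $\kappa=\kappa(m,n)\in(0,1/2)$ with the following property. If $\Omega$ satisfies (RM) at the origin on $(0,1)$, and $\gamma\ge\eps_0$ on $(0,1)$, then every local solution in $B_1$ satisfies
\begin{equation}\label{kappa}
\cA(u,B_\kappa)\le(2C_1)^{-1}\cA(u,B_1).
\end{equation}

\begin{lemma}\label{lemK}
There is $\eps=\eps(m,n,N)\in(0,1)$ with the following property. Let $\Omega$ be as in Theorem~\ref{thm1}, with $0\in\Omega$. Suppose that for each $E\in\{\overline D,K_1,\dots,K_N\}$, either $E\cap B_2=\emptyset$ or $\dist(\cdot,E)$ is $\eps$-homogeneous. Suppose also that $\gamma(\sigma)>\eps_0$ at the origin for some $\sigma\in[\kappa,1]$. Then every local solution in $B_1$ satisfies
\[
\cA(u,B_\kappa)\le C_1^{-1}\cA(u,B_1).
\]
\end{lemma}

\begin{proof}
Otherwise there are $\eps_j\to0$ and corresponding $\Omega^j=D^j\setminus\bigcup_iK_i^j$, $\sigma_j$ and $u_j$ with
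\[
\cA(u_j,B_1)=1,\qquad\cA(u_j,B_\kappa)>C_1^{-1}.
\]
Discard the sets $K_i^j$ that miss $B_2$. Along a subsequence, the number of remaining sets is constant, and $\sigma_j\to\sigma\in[\kappa,1]$. We may also assume that the distance functions of $\overline{D^j}$ and $K_i^j$ converge locally uniformly to those of closed convex sets $E_0$ and $K_i$. The limits are homogeneous in $B_2$. Let $D$ be the interior of $E_0$, and put $\Omega=D\setminus\bigcup K_i$. This set coincides in $B_2$ with a cone. By convexity, each compact subset of $\Omega$ lies in $\Omega^j$ for large $j$.

It follows that each neighborhood of $\overline{B_\sigma}\setminus\Omega$ contains $\overline{B_{\sigma_j}}\setminus\Omega^j$ for large $j$. So the capacity density for $\Omega$ satisfies $\gamma(\sigma)\ge\eps_0$. By homogeneity, $\gamma\ge\eps_0$ on $(0,1)$.

By \eqref{Cacc}, we may assume that $u_j\to u$ weakly in $H^m_{loc}(B_1)$ and strongly in $L^2_{loc}(B_1)$. Then $Lu=0$ in $\Omega\cap B_1$, while $\cA(u,B_1)\le1$ and $\cA(u,B_\kappa)\ge C_1^{-1}$. This contradicts \eqref{kappa} once we show that $U=\eta u\in\cH(\Omega)$ for all $\eta\in C_c^\infty(B_1)$.

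We use the spectral synthesis theorem of Hedberg and Wolff \cite[Theorem 9.1.3]{AH}. It says that $U\in H^m(\R^n)$ belongs to $H_0^m(O)$, where $O$ is open, if and only if $\partial^\beta U=0$ outside $O$, $(m-|\beta|,2)$-quasi-everywhere, for all $|\beta|\le m-1$. In particular, a compactly supported function which lies in $\cH(O_1)$ and in $\cH(O_2)$ lies in $\cH(O_1\cap O_2)$. So we may treat $D$ and each $K_i$ separately.

The function $U$ vanishes a.e.\ outside $E_0$. If $D=\emptyset$, then $E_0$ is a null set and $U=0$. Otherwise we shrink the support of $U$ by a dilation about a point of $D$ and mollify. This shows that $U\in\cH(D)$.

Next let $\Sigma\subset K_i$ be a closed simplex of any dimension. Approximating its vertices by points of $K_i^j$, we find affine bijections $A_j$ of $\R^n$, tending to the identity, with $A_j\Sigma\subset K_i^j$. The functions $(\eta u_j)\circ A_j$ belong to $\cH(\R^n\setminus\Sigma)$ and converge weakly to $U$. Thus $U\in\cH(\R^n\setminus\Sigma)$. By spectral synthesis, the same is true with any convex polytope contained in $K_i$ in place of $\Sigma$.

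Finally, let $q$ be a relative interior point of $K'=K_i\cap\overline{B_1}$. For $0<\tau<1$, the set $q+\tau(K'-q)$ lies in such a polytope. Hence $U(q+\tau(\cdot-q))\in\cH(\R^n\setminus K')$. Letting $\tau\to1$ and recalling that $\supp U\subset B_1$, we get $U\in\cH(\R^n\setminus K_i)$.
\end{proof}

We now prove (LB). We may assume that $x=0\in\Omega$ and that no $K_i$ is empty. Let $u$ be a local solution in $B_R$, and put
\[
s_j=\kappa^jR,\qquad a_j=\cA(u,B_{s_j}),\qquad j\ge0 .
\]
Call $j$ \emph{good} if, for each $E\in\{\overline D,K_1,\dots,K_N\}$, the set $s_j^{-1}E$ either misses $B_2$ or has an $\eps$-homogeneous distance function. Here $\eps$ is given by Lemma~\ref{lemK}.

At most $J_0=J_0(m,n,N)$ indices fail to be good. Indeed, with $f=\dist(\cdot,E)-\dist(0,E)$ we have
\[
\dist(\cdot,s^{-1}E)=f_s+\dist(0,E)/s .
\]
By Lemma~\ref{lemC}, the function $f_{s_j}$ is $\eps/2$-homogeneous for all but boundedly many $j$. Also, $\dist(0,E)/s_j$ lies between $\eps/2$ and $2$ for only boundedly many $j$.

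Call $j$ \emph{thin} if $\gamma\le\eps_0$ on $[s_{j+1},s_j]$, and \emph{thick} otherwise. We have three estimates:
\begin{enumerate}
\item If $j,\dots,k-1$ are all thin, then $a_k\le C_1a_j$, by Theorem~\ref{thm2} under (SC).
\item If $j$ is thick and good, then $a_{j+1}\le C_1^{-1}a_j$, by Lemma~\ref{lemK}.
\item For every $j$, we have $a_{j+1}\le\kappa^{-n}a_j$.
\end{enumerate}
Among $0,\dots,k-1$, the number of maximal blocks of thin indices exceeds the number of thick indices by at most one. Therefore
\[
a_k\le C_1(C_1\kappa^{-n})^{J_0}a_0\qquad\text{for all }k .
\]
Letting $k\to\infty$ gives (LB) with $R_0=\infty$. The bound for $G$ follows from Lemma~\ref{lemG}.\qed

\subsection{Proof of Theorem~\ref{thm3}}
By compactness of $\partial\Omega$, there are $\ell$ and $R_0$ with the following property. For each $z\in\partial\Omega$, in suitable coordinates centered at $z$, the set $\Omega$ coincides in $B_{R_0}$ with $\{x_n>f(x')-g(x')\}$. Here $f$ and $g$ are convex and $\ell$-Lipschitz, and $f(0)=g(0)=0$.

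For a $2\ell$-Lipschitz function $\phi$ with $\phi(0)=0$, put $\Omega_\phi=\{x_n>\phi(x')\}$. The complement of $\Omega_\phi$ contains a fixed circular cone with vertex $0$, so $\gamma\ge c(m,n,\ell)$. By \eqref{Wiener}, there is $\kappa_1\in(0,1/2)$, depending on $m$, $n$ and $\ell$, such that
\[
\cA(u,B_{\kappa_1})\le\tfrac14\cA(u,B_1)
\]
whenever $\phi$ is homogeneous of degree one for $|x'|\le2$ and $u$ is a local solution for $\Omega_\phi$ in $B_1$.

We claim that there is $\eps_1\in(0,1)$ such that the same inequality holds, with $\frac12$ in place of $\frac14$, whenever $\phi$ is $\eps_1$-homogeneous. If not, take counterexamples $\phi_j$, $u_j$ for $\eps_1=1/j$, with $\cA(u_j,B_1)=1$. A subsequence of $\phi_j$ converges locally uniformly to a function $\phi$ that is homogeneous for $|x'|\le2$. As in Lemma~\ref{lemK}, a further subsequence of $u_j$ converges to some $u\in H^m_{loc}(B_1)$ with $\cA(u,B_1)\le1$ and $\cA(u,B_{\kappa_1})\ge\frac12$. This function is polyharmonic above the graph of $\phi$ and vanishes below it. Translating upward and mollifying, we see that $\eta u\in\cH(\Omega_\phi)$ for all $\eta\in C_c^\infty(B_1)$. So $u$ is a local solution, which contradicts the choice of $\kappa_1$.

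By Lemma~\ref{lemC}, the function $(f-g)_{\kappa_1^jR}$ is $\eps_1$-homogeneous for all but boundedly many $j$. For each such $j\ge0$, the passage from the radius $\kappa_1^jR$ to $\kappa_1^{j+1}R$ multiplies $\cA(u,\cdot)$ by at most $\frac12$. For each exceptional $j$, it multiplies it by at most $\kappa_1^{-n}$. This proves \eqref{Holder}, with $\alpha$ defined by $\kappa_1^{2\alpha}=\frac12$.

To verify (LB), let $\delta=\dist(x,\partial\Omega)$. If $\delta\ge R/4$, the interior estimate suffices. Otherwise let $z$ be a nearest boundary point. Then
\[
B_\delta(x)\subset B_{2\delta}(z)\subset B_{R/2}(z)\subset B_R(x),
\]
and we combine the interior estimate in $B_\delta(x)$ with \eqref{Holder}. Since $\Omega$ is bounded, Lemma~\ref{lemG} gives \eqref{G}.\qed

\section{Appendix}

The following consequence of the $L^2$ theory was used in Corollary~\ref{corLp}.

\begin{lemma}\label{lemA}
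Let $\Omega$ be a bounded Lipschitz domain with connected boundary, let $z\in\partial\Omega$, and let $R$ be small. If $v$ satisfies \eqref{class}, then its extension by zero is a local solution in $B_R(z)$.
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(B_R(z))$ and $\Omega_h=\{x\in\Omega:\dist(x,\partial\Omega)<h\}$. The bound on the maximal function gives $v\in H^{m-1}(\Omega)$. By Taylor's formula along vertical segments in a coordinate chart and dominated convergence,
\[
\|\eta v\|_{L^2(\Omega_h)}=o(h^{m-1/2}).
\]
The commutator $[L,\eta]$ has order $2m-1$, so $L(\eta v)=[L,\eta]v\in H^{-m}(\Omega)$. Let $U\in\cH(\Omega)$ solve $LU=L(\eta v)$. Then $\|U\|_{L^2(\Omega_h)}=O(h^m)$. Thus $W=\eta v-U$ satisfies $LW=0$ and $\|W\|_{L^2(\Omega_h)}=o(h^{m-1/2})$. We must show that $W=0$.

Let $\varphi\in C_c^\infty(\Omega)$. By the solvability of the $L^2$ regularity problem \cite{V}, there is a polyharmonic function $Z_0$ in $\Omega$ with the same Dirichlet data as $\Gamma*\varphi$ and with $(\nabla^mZ_0)^*\in L^2(\partial\Omega)$. Put $Z=\Gamma*\varphi-Z_0$. Then $LZ=\varphi$, and Taylor's formula gives $\|Z\|_{L^2(\Omega_h)}=O(h^{m+1/2})$.

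Let $\chi_h\in C_c^\infty(\Omega)$ vanish on $\Omega_h$ and equal $1$ on $\Omega\setminus\Omega_{2h}$, with $|\nabla^k\chi_h|\le Ch^{-k}$. We have $\int W\,L(\chi_hZ)=0$. For small $h$, the interior estimates for $Z$ therefore give
\[
\Bigl|\int W\varphi\Bigr|=\Bigl|\int W\,[L,\chi_h]Z\Bigr|
\le Ch^{-2m}\|W\|_{L^2(\Omega_{2h})}\|Z\|_{L^2(\Omega_{4h})}=o(1).
\]
Hence $W=0$, and $\eta v=U\in\cH(\Omega)$.
\end{proof}

\end{document}
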